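\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\hull}[1]{\langle #1\rangle}

\begin{document}

\title{Finding complete minors in graphs with large Radon number}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A convexity on a graph $G$ is a family of connected vertex sets that is
closed under intersection. In 1983 Duchet and Meyniel proved that its Radon
number is at most $2\eta$, where $\eta$ is the order of the largest complete
minor of $G$. Complete graphs have Radon number $\eta+1$, which leaves a gap
of a factor of two. We close this gap asymptotically, by showing that the
Radon number is at most $\eta+O(\eta^{5/6})$. We also show that the factor of
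two cannot be removed for set systems in which only the pairwise
intersections are required to be connected.
\end{abstract}

\section{Introduction}

A basic problem in abstract convexity is to decide what plays the role of
dimension in the classical theorems. Radon's theorem says that any $d+2$
points of $\mathbb{R}^d$ can be split into two sets whose convex hulls meet.
In a graph there are many reasonable ways to define convex sets: one may
require them to be closed under shortest paths, under induced paths, or under
all paths. These notions have two features in common, and it is natural to
look for a Radon theorem that uses nothing else.

\begin{definition}\label{d:convexity}
A {\em convexity} on a graph $G$ is a family of subsets of $V(G)$ (called
{\em convex sets}), including $\emptyset$ and $V(G)$, such that
\begin{enumerate}
\item the intersection of two convex sets is convex, and
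\item every non-empty convex set induces a connected subgraph of $G$.
\end{enumerate}
\end{definition}

The {\em hull} $\hull{S}$ of $S\subseteq V(G)$ is the smallest convex set
containing $S$. A set $P\subseteq V(G)$ is {\em Radon-independent} if
$\hull{S}\cap\hull{P\setminus S}=\emptyset$ for all $S\subseteq P$. The
{\em Radon number} is the least $r$ for which there is no Radon-independent
set of size $r$.

Duchet and Meyniel~\cite{DM} (see also~\cite{D1}) discovered that the
appropriate substitute for dimension is the {\em Hadwiger number} $\eta(G)$,
the largest $t$ such that $K_t$ is a minor of $G$. They proved that every
convexity on $G$ has Helly number at most $\eta(G)$ and Radon number at most
$2\eta(G)$. A complete graph in which all sets are convex attains the first
bound, but its Radon number is only $\eta(G)+1$. Better bounds are known for
particular convexities, such as the one given by induced paths~\cite{D2}, and
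there are Radon theorems for set systems on manifolds that come from
non-embeddability results~\cite{PT,P}. To our knowledge, however, the factor
$2$ in the general bound has not been improved. Our main result is that the
correct factor is $1$.

\begin{theorem}\label{main}
There is a constant $C$ such that every convexity on a graph with Hadwiger
number $\eta$ has Radon number at most $\eta+C\eta^{5/6}$.
\end{theorem}

We do not obtain the exact maximum. Our best example has Radon number
$\eta+2$, and the error term may well be an artifact of the proof.

To see where the difficulty lies, let $P$ be Radon-independent. The hulls of
the pairs in $P$ are connected, and disjoint pairs have disjoint hulls, so
they nearly form a complete minor on $P$. What can go wrong is that the three
hulls belonging to a triple share a vertex, as happens for the leaves of
$K_{1,3}$. We call such a vertex a {\em median}. Every median may cost an
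edge of the minor. But it is also a new vertex, with hulls of its own to
almost all the other vertices, and we show that this gain essentially pays
for the loss.
\medskip

Section~\ref{def-sec} contains notation and the example. In
Section~\ref{contract-sec} we give a criterion for contracting hulls to a
minor, which already yields the bound $2\eta$ (Corollary~\ref{old}). We use it
in Section~\ref{count-sec} to show that medians are rare.
Section~\ref{merge-sec} describes the procedure that collects the medians we
need, and Theorem~\ref{main} is proved in Section~\ref{proof-sec}. In
Section~\ref{pair-sec} we show that the theorem fails if only pairwise
intersections are connected (Proposition~\ref{pairwise}), and
Section~\ref{question-sec} lists some remaining problems.

\section{Definitions and observations}\label{def-sec}

Graphs are finite and simple, and we follow the terminology of
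Diestel~\cite{Di}. An edge is regarded as the set of its two ends. A graph
$H$ is a {\em minor} of $G$ if there are disjoint connected
{\em branch sets} $B_x\subseteq V(G)$, for $x\in V(H)$, such that $G$ has an
edge between $B_x$ and $B_y$ whenever $xy\in E(H)$. Contracting all but one
edge of a perfect matching shows that $K_{t+1}$ is a minor of $K_{t,t}$.

The following example does slightly better than the complete graph.

\begin{prop}\label{example}
For every $\eta\ge 2$ there is a convexity with Radon number at least
$\eta+2$ on a graph with Hadwiger number $\eta$.
\end{prop}

\begin{proof}
Join every vertex of $K_{1,3}$ to every vertex of $K_{\eta-2}$. Adding a
universal vertex raises the Hadwiger number by exactly one, so this graph has
Hadwiger number $\eta$. Call a set convex if its intersection with $K_{1,3}$
is empty or connected. This is a convexity. The hull of a set $S$ is obtained
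by adding the center of $K_{1,3}$ when $S$ contains at least two leaves, and
is $S$ otherwise. Hence the $\eta+1$ vertices other than the center form a
Radon-independent set.
\end{proof}

From here until the end of Section~\ref{proof-sec} we fix a graph $G$ with
Hadwiger number $\eta$, a convexity on $G$, and a Radon-independent set $P$
of size $p\ge 2$. We write $\hull{x,y}$ for $\hull{\{x,y\}}$.

\begin{definition}
Let $X\subseteq P$. Two sets $e,f\subseteq V(G)$ are {\em separated within
$X$} if there are disjoint sets $S,T\subseteq X$ with $e\subseteq\hull{S}$
and $f\subseteq\hull{T}$. A set $U\subseteq\hull{X}$ is {\em $X$-scattered}
if $\{u\}$ and $\{v\}$ are separated within $X$ for all distinct $u,v\in U$.
\end{definition}

\begin{remark}\label{basic}{\rm
The following facts will be used throughout.
\begin{enumerate}
\item Disjoint subsets $S,T$ of $P$ have disjoint hulls, since
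$\hull{T}\subseteq\hull{P\setminus S}$.
\item Sets that are separated within $P$ have disjoint hulls, since
$e\subseteq\hull{S}$ implies $\hull{e}\subseteq\hull{S}$.
\item Every $X\subseteq P$ is itself $X$-scattered.
\end{enumerate}
}\end{remark}

\begin{definition}
A {\em median} of three vertices $x,y,z$ is a vertex in
$\hull{x,y}\cap\hull{y,z}\cap\hull{x,z}$.
\end{definition}

\section{Contracting hulls}\label{contract-sec}

We build minors by representing each edge by its hull.

\begin{definition}\label{d:clean}
A graph $H$ with $V(H)\subseteq V(G)$ is {\em clean} if
\begin{enumerate}
\item $\hull{e}\cap\hull{f}=\emptyset$ whenever $e$ and $f$ are disjoint and
each of them is an edge or a single vertex of $H$, and\label{c1}
\item no triangle of $H$ has a median.\label{c2}
\end{enumerate}
\end{definition}

Systems of connected sets that are indexed by edges, and meet only when the
edges do, go back to Duchet and Meyniel. The first step of the next proof
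shows that in a clean graph all the edges whose hulls pass through one vertex
have a common end. This is the condition that K\"undgen, Pelsmajer and
Ramamurthi~\cite{KPR} impose on the paths of an {\em $H$-scheme}. They show
that for paths it does not always give a rooted $H$-minor. For hulls it does,
because their intersections are connected.

\begin{lemma}\label{contract}
Every clean graph is a minor of $G$.
\end{lemma}

\begin{proof}
Let $H$ be clean, and for $z\in V(G)$ let
$E_z=\{e\in E(H): z\in\hull{e}\}$. By
Definition~\ref{d:clean}.\ref{c1} any two edges in $E_z$ meet, so $E_z$ is a
star or a triangle. By Definition~\ref{d:clean}.\ref{c2} it is a star. Thus,
if $|E_z|\ge2$, then its edges have a unique common end. Moreover, if
$z\in V(H)$, then every edge in $E_z$ contains $z$, again by
Definition~\ref{d:clean}.\ref{c1}.

For $x\in V(H)$, let $B_x$ consist of $x$ and all $z$ such that $|E_z|\ge 2$
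and $x$ is the common end of $E_z$. By the previous paragraph these sets are
pairwise disjoint, and $B_x$ meets $\hull{e}$ only if $x\in e$. The set $B_x$
is the union of $\{x\}$ and the sets $\hull{e}\cap\hull{f}$ for distinct
edges $e,f$ at $x$. These intersections are convex and contain $x$, so $B_x$
is connected.

For each edge $e=xy$ of $H$, take a shortest path from $B_x$ to $B_y$ in the
connected graph $G[\hull{e}]$. An internal vertex $z$ of this path lies in no
branch set, and hence $E_z=\{e\}$. So the paths chosen for different edges
are internally disjoint, and adding the interior of each path to the branch
set at one of its ends gives the minor.
\end{proof}

Bipartite graphs have no triangles, so for them only the first condition has
to be checked.

\begin{lemma}\label{biclique}
Let $X$ and $Y$ be disjoint subsets of $P$. If $U$ is $X$-scattered and $W$
is $Y$-scattered, then $\min\{|U|,|W|\}<\eta$.
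\end{lemma}

\begin{proof}
The sets $U$ and $W$ are disjoint, since $\hull{X}\cap\hull{Y}=\emptyset$.
Let $H$ be the complete bipartite graph with sides $U$ and $W$, and let $e,f$
be as in Definition~\ref{d:clean}.\ref{c1}. Each of $e\cap U$ and $f\cap U$
has at most one element, so these two sets are separated within $X$. (If one
of them is empty, use the subsets $\emptyset$ and $X$.) Likewise $e\cap W$
and $f\cap W$ are separated within $Y$. Taking unions, $e$ and $f$ are
separated within $P$. So $H$ is clean, and by Lemma~\ref{contract} $G$ has a
complete minor of order $\min\{|U|,|W|\}+1$.
\end{proof}

Taking $U=X$ and $W=Y$ of size $\lfloor p/2\rfloor$, we recover the bound
of~\cite{DM}:

\begin{cor}\label{old}
$p\le 2\eta-1$. \qed
\end{cor}

\section{Counting medians}\label{count-sec}

We next apply Lemma~\ref{biclique} to scattered sets that consist of medians.
It is convenient to work with subsets of $P$ in place of single vertices.

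\begin{definition}
A triple $\{A,B,C\}$ of pairwise disjoint non-empty subsets of $P$ is
{\em centered} if there is a vertex in
$\hull{A\cup B}\cap\hull{B\cup C}\cap\hull{A\cup C}$. Such a vertex is a
{\em center} of the triple.
\end{definition}

If $x\in\hull{A}$, $y\in\hull{B}$ and $z\in\hull{C}$, then every median of
$x,y,z$ is a center of $\{A,B,C\}$.

\begin{lemma}\label{centers}
Let $\mathcal{A}$ be a family of pairwise disjoint non-empty subsets of
$X\subseteq P$. If $\mathcal{A}$ has $s$ centered triples, then there is an
$X$-scattered set of size $s$.
\end{lemma}

\begin{proof}
Choose one center for each centered triple. Two distinct triples always
contain disjoint pairs: this is clear if they share at most one member, and
for $\{A,B,C\}$ and $\{A,B,C'\}$ we take $\{A,C\}$ and $\{B,C'\}$. A center
lies in the hull of the union of any pair from its triple. So any two of the
chosen centers are separated within $X$, and in particular they are distinct.
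\end{proof}

\begin{lemma}\label{sparse}
Let $\mathcal{A}$ be a partition of $P$, and let $D$ be a positive integer.
We can discard at most $576+48\eta/D$ parts of $\mathcal{A}$ so that each
remaining part lies in fewer than $D$ centered triples of remaining parts.
\end{lemma}

\begin{proof}
Let $\mathcal{T}$ be a maximal set of centered triples of $\mathcal{A}$ such
that each part lies in at most $D$ of them, and let $m=|\mathcal{T}|$. We
claim that $m\le 192D+16\eta$.

Suppose not, and color the parts red or blue, independently and with equal
probability. The number $N$ of triples in $\mathcal{T}$ that are entirely red
has mean $m/8$. Each triple meets at most $3D$ triples of $\mathcal{T}$
(including itself), so the variance of $N$ is at most $3Dm/8$. By Chebyshev's
inequality,
\[
\Pr(N\le m/16)\le\frac{3Dm/8}{(m/16)^2}=\frac{96D}{m}<\frac12 .
\]
The same holds for blue. Hence some coloring has more than $m/16>\eta$
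entirely red triples and more than $\eta$ entirely blue triples. Let $X$ and
$Y$ be the unions of the red and of the blue parts. Applying
Lemma~\ref{centers} to both contradicts Lemma~\ref{biclique}, which proves
the claim.

Now discard the parts that lie in exactly $D$ triples of $\mathcal{T}$. There
are at most $3m/D\le 576+48\eta/D$ of them. By maximality, every centered
triple of remaining parts belongs to $\mathcal{T}$, and the result follows.
\end{proof}

\section{A merging procedure}\label{merge-sec}

Lemma~\ref{sparse} is not enough by itself, since deleting a linear number of
edges from $K_p$ can reduce its Hadwiger number by a constant factor. We
therefore keep some of the medians as additional vertices. Each time we meet
a median, two candidates for our clique will be replaced by one. The two
vertices that drop out are saved, and the saved vertices will later be paired
up to form further branch sets.

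Fix an integer $b\ge2$. We maintain a partition of $P$ into {\em parts}, and
a list of vertices of $G$ called {\em nodes}. Each node $y$ has a
{\em support} $A(y)\subseteq P$ and a {\em witness set} $W(y)\subseteq P$,
neither of which ever changes. Initially the parts are singletons and the
nodes are the vertices $x\in P$, with $A(x)=\{x\}$ and $W(x)=\emptyset$.

A node {\em belongs} to the part that contains its support. The {\em head} of
a part $A$ is the node whose support equals $A$. The {\em load} of $A$ is the
number of nodes that belong to $A$, plus the number of nodes whose witness
set is a non-empty subset of $A$. A part is {\em light} if its load is less
than $b$, and {\em heavy} otherwise. We repeat the following step as long as
possible.

\begin{quote}
Choose three distinct light parts $A_1,A_2,A_3$ whose heads have a median
$y$. Replace $A_1$ and $A_2$ by the single part $A_1\cup A_2$, and add $y$ as
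a new node with $A(y)=A_1\cup A_2$ and $W(y)=A_3$.
\end{quote}

Each step reduces the number of parts, so there are fewer than $p$ steps.
From now on, parts, heads and loads refer to the final state unless we say
otherwise.

\begin{lemma}\label{nodes}
The nodes and parts have the following properties.
\begin{enumerate}
\item $y\in\hull{A(y)}$ for every node $y$.\label{n1}
\item The supports of two different nodes are disjoint or strictly nested. If
$A(x)\subsetneq A(y)$, then $(A(y)\setminus A(x))\cup W(y)$ is disjoint from
$A(x)$, and its hull contains $y$.\label{n2}
\item Different nodes are different vertices of $G$.\label{n3}
\item Every part $A$ has exactly $2|A|-1$ nodes and load at most $2b-1$. In
particular, $|A|\le b$.\label{n4}
\item At most $3p/b$ parts are heavy.\label{n5}
\item The heads of three distinct light parts have no median.\label{n6}
\end{enumerate}
\end{lemma}

\begin{proof}
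Suppose that $y$ is created from $A_1,A_2,A_3$. By induction the head of
$A_i$ at that time lies in $\hull{A_i}$, so $y\in\hull{A_i\cup A_j}$ for all
$i\ne j$. Taking $\{i,j\}=\{1,2\}$ proves Statement~\ref{n1}. Since parts
only merge, supports are disjoint or strictly nested. If
$A(x)\subsetneq A(y)$, then we may assume that $A(x)\subseteq A_1$, and
Statement~\ref{n2} follows from $y\in\hull{A_2\cup A_3}$ and
$A_3\cap A_1=\emptyset$. These two statements show that any two nodes are
separated within $P$, which gives Statement~\ref{n3}.

The number of nodes of a part follows by induction. In each step the load of
$A_1\cup A_2$ is one more than the sum of the loads of $A_1$ and $A_2$, the
load of $A_3$ increases by one, and no other load changes. As the three parts
were light, no load ever exceeds $2b-1$. The total load starts at $p$ and
grows by $2$ per step, so it is at most $3p$. This proves
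Statements~\ref{n4} and~\ref{n5}, and Statement~\ref{n6} holds because the
procedure has stopped.
\end{proof}

To separate two nodes of the same part we may need a witness set, and this
can lie in another part. The {\em shadow} of a part $A$ is the union of $A$
and all parts that contain a non-empty witness set of a node of $A$. Two
parts {\em interfere} if their shadows meet.

\begin{lemma}\label{interfere}
Every part interferes with at most $2b^2$ parts, including itself.
\end{lemma}

\begin{proof}
Exactly $|A|-1$ nodes of a part $A$ have a non-empty witness set, so its
shadow consists of at most $|A|\le b$ parts. The number of parts whose shadow
contains a given part is at most the load of that part, which is less than
$2b$.
\end{proof}

\section{Building the complete minor}\label{proof-sec}

Apply Lemma~\ref{sparse} with $D=b^2$ to the partition from
Section~\ref{merge-sec}. We say that two remaining parts are {\em close} if
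they interfere, or if they lie in a common centered triple of remaining
parts. Every remaining part is close to itself, and by
Lemmas~\ref{sparse} and~\ref{interfere} it is close to at most $4b^2$ parts
in all.

Let $H$ be the graph whose vertices are the nodes of the remaining parts, in
which two nodes are adjacent if
\begin{enumerate}
\item[(i)] their parts are not close, or
\item[(ii)] they are the heads of two distinct light parts.
\end{enumerate}
No edge of $H$ has both ends in the same part.

\begin{lemma}\label{Hclean}
$H$ is clean.
\end{lemma}

\begin{proof}
The vertices of a triangle of $H$ belong to three distinct parts. If they are
all heads of light parts, then they have no median by
Lemma~\ref{nodes}.\ref{n6}. Otherwise some edge of the triangle is of
type~(i), so the three parts do not form a centered triple. By
Lemma~\ref{nodes}.\ref{n1} there is again no median.

Now let $e$ and $f$ be disjoint, each an edge or a single vertex of $H$. We
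show that they are separated within $P$. Call $z\in e$ {\em upper} if $f$
contains a node $z'$ with $A(z')\subsetneq A(z)$. Such a node $z'$ belongs to
the same part as $z$, and so it is unique. Define upper nodes of $f$
symmetrically, and for $z\in e\cup f$ let
\[
S(z)=\begin{cases}
(A(z)\setminus A(z'))\cup W(z) & \text{if $z$ is upper,}\\
A(z) & \text{otherwise.}
\end{cases}
\]
By Lemma~\ref{nodes} we have $z\in\hull{S(z)}$, and $S(z)$ is contained in
the shadow of the part of $z$. It suffices to prove that
$S(x)\cap S(y)=\emptyset$ for all $x\in e$ and $y\in f$.

First suppose that $x$ and $y$ belong to the same part, so that each can be
upper only on account of the other. If their supports are disjoint, then
$S(x)=A(x)$ and $S(y)=A(y)$, and we are done. If, say,
$A(x)\subsetneq A(y)$, then $S(x)=A(x)$, which is disjoint from $S(y)$ by
Lemma~\ref{nodes}.\ref{n2}.

Next suppose that they belong to different parts. If neither is upper, then
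$S(x)$ and $S(y)$ are subsets of these two parts. So by symmetry we may
assume that $x$ is upper. Then $x'\in f$ belongs to the part of $x$, and
hence $f$ is the edge $x'y$. Since $A(x')\subsetneq A(x)$, the node $x'$ is
not a head, and so this edge is of type~(i). Therefore the parts of $x$ and
$y$ have disjoint shadows, and $S(x)\cap S(y)=\emptyset$.
\end{proof}

It remains to find a large complete minor in $H$.

\begin{lemma}\label{bound}
For every integer $b\ge 2$,
\[
\eta\ \ge\ p-\frac{3p}{2b}-\frac{48\eta}{b}-576b-16b^5 .
\]
\end{lemma}

\begin{proof}
Let $K$ be the set of heads of the remaining light parts, and let
$L=V(H)\setminus K$. Then $K$ is a clique of $H$. By
Lemma~\ref{nodes}.\ref{n4}, a remaining part $A$ contributes $|A|$ to
$|K|+|L|/2$ if it is light, and $|A|-1/2$ if it is heavy. There are at most
$3p/b$ heavy parts, and we discarded at most $576+48\eta/b^2$ parts, each of
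size at most $b$. Thus
\begin{equation}\label{count}
|K|+\frac{|L|}{2}\ \ge\ p-\frac{3p}{2b}-\frac{48\eta}{b}-576b .
\end{equation}

Call a pair of nodes in $L$ {\em good} if no remaining part is close to both
of their parts. The two nodes of a good pair are adjacent in $H$, because
every part is close to itself. Also, every other vertex of $H$ is adjacent to
at least one of them.

Choose a maximal family of disjoint good pairs. A given node fails to form a
good pair with at most $(4b^2)^2\cdot 2b=32b^5$ nodes, including itself, so
at most $32b^5$ nodes of $L$ are left uncovered. The chosen pairs and the
single vertices of $K$ are the branch sets of a complete minor of $H$ of
order at least $|K|+|L|/2-16b^5$. By Lemmas~\ref{Hclean} and~\ref{contract}
it is also a minor of $G$, and the result follows from~(\ref{count}).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $P$ be a largest Radon-independent set, so that the Radon number is
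$p+1$. We may assume that $p>\eta$. Lemma~\ref{bound} with
$b=\lceil p^{1/6}\rceil$ gives $p-\eta=O(p^{5/6})$, and $p<2\eta$ by
Corollary~\ref{old}.
\end{proof}

Together with Proposition~\ref{example}, this yields:

\begin{cor}
The largest Radon number of a convexity on a graph with no $K_t$-minor is
$(1+o(1))t$. \qed
\end{cor}

\section{Pairwise intersections}\label{pair-sec}

The proof of Corollary~\ref{old} uses only the hulls of subsets of $P$, and
only needs these hulls and their pairwise intersections to be connected. We
now show that nothing asymptotically better follows from these assumptions.
So it was necessary to consider further convex sets, such as the hulls of
pairs of medians.

\begin{prop}\label{pairwise}
For $p=3^n$ there is a graph $G$ with $\eta(G)\le(1/2+o(1))p$, a set
$P\subseteq V(G)$ of size $p$, and sets $C_S\subseteq V(G)$ for
$S\subseteq P$, such that $S\subseteq C_S$ and
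\begin{enumerate}
\item $C_S\cap C_T=\emptyset$ if $S\cap T=\emptyset$, and
\item $C_S\cap C_T$ is connected if $S\cap T\ne\emptyset$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $P=\mathbb{F}_3^n$, and let $G$ be the bipartite incidence graph of the
points and the affine lines of $P$. Every line has three points, and two
points lie on exactly one line. Let $C_S$ consist of $S$ and the lines with
at least two points in $S$. Then $C_S$ is connected when $S\neq\emptyset$. A
line in $C_S\cap C_T$ has a point in $S\cap T$, and
$C_{S\cap T}\subseteq C_S\cap C_T$. Both properties follow.

Consider a $K_t$-minor of $G$ with $t\ge5$. Lines are pairwise non-adjacent
and have degree $3$, so every branch set contains a point. Let $I$ be the set
of points that are the only point of their branch set; then
$t\le(p+|I|)/2$. For $u,v\in I$, the two branch sets can be adjacent only if
one of them contains the line through $u$ and $v$. A line lies in at most one
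branch set, so this cannot hold for all three pairs of points on a line.
Hence $I$ contains no line. By a theorem of Meshulam~\cite{M}, a subset of
$\mathbb{F}_3^n$ that contains no line has size $O(3^n/n)$, and so
$t\le(1/2+o(1))p$.
\end{proof}

\section{Open questions}\label{question-sec}

\begin{enumerate}
\item Is the Radon number of every convexity on $G$ at most $\eta(G)+2$? By
Proposition~\ref{example} this would be best possible.
\item Failing that, can the error term in Theorem~\ref{main} be replaced by a
constant, or by $O(\log\eta)$?
\item Suppose that in the setting of Proposition~\ref{pairwise} every
intersection of at most $j$ of the sets $C_S$ is empty or connected. Is there
a fixed $j$ for which this forces $\eta(G)\ge(1-o(1))p$?
\item Can every multiset of $(1+o(1))(k-1)\eta(G)$ vertices be split into $k$
parts whose hulls have a common vertex? Theorem~\ref{main} is the case $k=2$.
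\end{enumerate}

\begin{thebibliography}{9}

\bibitem{Di}
R.~Diestel, {\em Graph Theory}, fifth edition, Springer, 2017.

\bibitem{D1}
P.~Duchet, Convexity in combinatorial structures,
{\em Rend. Circ. Mat. Palermo (2) Suppl.} {\bf 14} (1987), 261--293.

\bibitem{D2}
P.~Duchet, Convex sets in graphs II. Minimal path convexity,
{\em J. Combin. Theory Ser. B} {\bf 44} (1988), 307--316.

\bibitem{DM}
P.~Duchet and H.~Meyniel, Ensembles convexes dans les graphes I.
Th\'eor\`emes de Helly et de Radon pour graphes et surfaces,
{\em European J. Combin.} {\bf 4} (1983), 127--132.

\bibitem{KPR}
A.~K\"undgen, M.~J.~Pelsmajer and R.~Ramamurthi, Finding minors in graphs
with a given path structure, {\em J. Graph Theory} {\bf 79} (2015), 30--47.

\bibitem{M}
R.~Meshulam, On subsets of finite abelian groups with no 3-term arithmetic
progressions, {\em J. Combin. Theory Ser. A} {\bf 71} (1995), 168--172.

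\bibitem{PT}
P.~Pat\'ak and M.~Tancer, Embeddings of $k$-complexes into $2k$-manifolds,
arXiv:1904.02404.

\bibitem{P}
Z.~Pat\'akov\'a, Bounding Radon number via Betti numbers, in
{\em Proc. 36th International Symposium on Computational Geometry}, 2020.

\end{thebibliography}

\end{document}
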